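\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\B{\mathbb B}
\def\gg{\mathfrak g}
\def\bw{\mathbf w}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}

\title{Moduli of Nakajima extremal curves and the Galois action on their pro-$p$ fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve of genus $\gg\geq 2$ and positive $p$-rank in characteristic $p\geq 3$ is \emph{Nakajima extremal} if it has a $p$-group of automorphisms of the largest possible order, $\frac{p}{p-2}(\gg-1)$. We determine, for $p\geq 5$, which varieties occur as irreducible components of the loci of such curves in the moduli spaces $M_\gg$. Let $L_q$ be the maximal pro-$p$ extension of $\F_q(c)$ that is unramified outside $c=\infty$ and completely split at $c=0$. The function fields of the components are exactly the finite extensions of $\F_p(c^{p-1})$ inside $L_p$. In particular, every component is a curve of zero $p$-rank, and their genera are unbounded.

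The main step is an analogue in characteristic $p$ of Ihara's question on $\mathbb P^1\setminus\{0,1,\infty\}$. For every odd $q\geq 5$, the outer Galois action on the pro-$p$ fundamental group of the Artin-Mumford curve $(x^q-x)(y^q-y)=c$ cuts out precisely $L_q$. Its image is therefore a free pro-$p$ group of infinite rank.
\end{abstract}

\section{Introduction}
Throughout, $p$ is an odd prime and $\K$ is an algebraically closed field of characteristic $p$. We write $\cX$ for a non-singular irreducible projective curve over $\K$ of genus $\gg\geq 2$ and $p$-rank $\gamma$, and $S$ for a $p$-subgroup of $\Aut(\cX)$.

How large $S$ can be depends on $\gamma$. For $\gamma=0$ the best bound is quadratic in $\gg$ and goes back to Stichtenoth \cite{sti}. For $\gamma>0$, Nakajima \cite{nak} obtained the linear bound
\begin{equation}\label{naka}
|S|\leq \tfrac{p}{p-2}(\gg-1).
\end{equation}
Curves of positive $p$-rank attaining (\ref{naka}) are called \emph{Nakajima extremal}. Giulietti and Korchm\'aros \cite{gk} showed that only two kinds of curves survive once $|S|>\frac{p^2}{p^2-p-1}(\gg-1)$. They are the curves of zero $p$-rank and the Nakajima extremal curves, and the latter are ordinary. They also described the automorphism groups of the extremal curves, and built infinite families of them as unramified covers of the Artin-Mumford curves $(x^p-x)(y^p-y)=c$.

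The problem raised in \cite{gk} is to find all possibilities for $\cX$. Since extremal curves come in one-parameter families, this asks for the curves that parametrize these families. The families written down in \cite{gk} have a rational parameter. Parameter spaces have also been described for the curves of zero $p$-rank near the Stichtenoth bound \cite{lm}, and for cyclic $p$-covers of the line \cite{pz,dh}. In those cases the coefficients of an equation serve as coordinates. For an arbitrary extremal curve no such equation is available, and we know of no earlier result on its family.

The genus of an extremal curve with $|S|=p^n$ is $\gg=(p-2)p^{n-1}+1$. For $n\geq 2$, let $\cN_\gg$ be the Zariski closure of the set of Nakajima extremal curves in the coarse moduli space $M_\gg$ over $\F_p$. Let $c$ be an indeterminate. For a power $q$ of $p$, let $L_q$ be the compositum of all Galois extensions of $\F_q(c)$ of $p$-power degree which are unramified outside the pole of $c$, and in which the zero of $c$ splits completely. We prove three theorems.

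\begin{theorem}\label{moduli}
Let $p\geq 5$.
\begin{itemize}
\item[\rm(i)] Every irreducible component of $\cN_\gg$ is a geometrically irreducible curve whose function field is isomorphic to a finite extension of $\F_p(c^{p-1})$ contained in $L_p$. Its non-singular model has zero $p$-rank.
\item[\rm(ii)] Conversely, every finite extension of $\F_p(c^{p-1})$ contained in $L_p$ is isomorphic to the function field of an irreducible component of $\cN_\gg$, for infinitely many $\gg$.
\end{itemize}
\end{theorem}

Theorem \ref{moduli} is deduced from a result on Galois actions. Let $\cM$ be the curve over $\F_q(c)$ with affine equation
\begin{equation}\label{am}
(x^q-x)(y^q-y)=c,
\end{equation}
and let $\Delta$ be its geometric pro-$p$ fundamental group, which is free of rank $(q-1)^2$. The absolute Galois group $G$ of $\F_q(c)$ acts on it through a homomorphism $\rho:G\to\Out(\Delta)$.

\begin{theorem}\label{galois}
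Let $q\geq 5$ be a power of an odd prime $p$. The Galois extension of $\F_q(c)$ corresponding to the kernel of $\rho$ is $L_q$. The image of $\rho$ is a free pro-$p$ group of countably infinite rank.
\end{theorem}

So the two kinds of curves in \cite{gk} are linked: the $p$-covers of the line of zero $p$-rank reappear as the parameter curves of the ordinary ones.

\begin{theorem}\label{examples}
\begin{itemize}
\item[\rm(i)] Let $p\geq 5$. Let $\cY$ be a curve over $\F_p$ of zero $p$-rank with at least two rational points, which has a $p$-group of $\F_p$-automorphisms with rational quotient. Then $\cY$ is birationally equivalent to a component of $\cN_\gg$ for infinitely many $\gg$.
\item[\rm(ii)] Let $p\geq 5$. Every finite $p$-group is the Galois group over $\F_p(c)$ of the function field of a component of some $\cN_\gg$.
\item[\rm(iii)] Let $p\geq 3$. Every Galois $p$-extension of $\overline{\F}_p(c)$ unramified outside infinity is, for some $q$, the constant field extension of a field fixed by the kernel of $\rho$.
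\end{itemize}
\end{theorem}

Theorem \ref{galois} is modelled on a question of Ihara; see \cite{ih,ai}. He asked whether the Galois action on the pro-$\ell$ fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ cuts out the whole maximal pro-$\ell$ extension of $\Q(\mu_\ell)$ unramified outside $\ell$. For odd regular primes this follows from work of Sharifi \cite{sha}, Hain and Matsumoto \cite{hm}, and Brown \cite{br}. Ishii \cite{ish} studies the same question for punctured CM elliptic curves. In Theorem \ref{galois} the prime equals the characteristic, and the prime $\ell$ of $\Q$ is replaced by the place $c=\infty$. The classical result in this situation is Igusa's theorem \cite{ig} that the monodromy on the $p$-adic Tate module of the generic elliptic curve is $\Z_p^*$. The monodromy on any Tate module is a $p$-adic Lie group, whereas the image of $\rho$ is not even finitely generated.

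The proof of Theorem \ref{galois} has three steps. We first show that the kernel of $\rho$ fixes certain power series in $c$ that count proper colourings of outerplanar graphs by elements of $\F_q$. These series play the role of multiple zeta values. That the kernel fixes local expansions at the cusps is an idea of Anderson and Ihara \cite{ai}. Next, a linear independence property of non-crossing partitions provides a ring of such series, stable under one explicit operator. Finally, summation by parts shows that this ring generates $L_q$.

The second step needs more than three colours. For this reason we do not prove Theorem \ref{galois} for $q=3$, nor Theorem \ref{moduli}(ii) for $p=3$; see Remark \ref{p3}. For Nakajima extremal curves in characteristic $2$, which behave differently, see \cite{taf} and the references there.

\section{Background and Preliminary Results}\label{back}
Let $\bar\gamma$ be the $p$-rank of $\cX/S$, and let $l_1,\ldots,l_r$ be the lengths of the short orbits of $S$. The Deuring-Shafarevich formula \cite[Theorem 11.62]{hkt}, valid in any genus, reads
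\begin{equation}\label{ds}
\gamma-1=|S|(\bar\gamma-1)+\sum_{i=1}^r(|S|-l_i).
\end{equation}
We need two results on fundamental groups.

\begin{proposition}[Shafarevich \cite{shaf}]\label{free}
The pro-$p$ fundamental group of $\cX$ is a free pro-$p$ group of rank $\gamma$.
\end{proposition}

\begin{proposition}[{Grothendieck \cite[Expos\'e X, \S2]{sga}}]\label{spec}
Consider a proper flat curve over a complete discrete valuation ring, with geometrically reduced and geometrically connected fibres. Restriction to the closed fibre is an equivalence on finite \'etale covers. The resulting specialization homomorphism, from the fundamental group of the geometric generic fibre to that of the geometric closed fibre, is surjective.
\end{proposition}

The next statement collects Propositions 3.3, 3.12 and 3.14 of \cite{gk}, numbered as in the arXiv version. Here $\Phi(S)$ is the Frattini subgroup.

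\begin{proposition}\label{gkprop}
Let $\cX$ be Nakajima extremal, with $S$ attaining (\ref{naka}) and $|S|\geq p^2$. Then $S$ has exactly two short orbits, and their point stabilizers have order $p$. The group $S/\Phi(S)$ has order $p^2$ and is generated by the images of these stabilizers. If $M_1,M_2$ are the two maximal subgroups containing a non-trivial point stabilizer, then $\cX/M_1$ and $\cX/M_2$ are rational.
\end{proposition}

From group theory we take the following facts; see \cite[Chapter 5]{ddms} for (i), and \cite{ga} for (ii). Homomorphisms of profinite groups are understood to be continuous.

\begin{proposition}\label{groups}
\begin{itemize}
\item[\rm(i)] The automorphism group of a finitely generated pro-$p$ group is profinite. The automorphisms acting trivially on the Frattini quotient form a pro-$p$ group.
\item[\rm(ii)] Let $U$ be a free pro-$p$ group of finite rank $d\geq 2$, and $U'$ an open normal subgroup. Then $U'$ is free of finite rank, and ${\rm Hom}(U',\Q_p)\cong\Q_p\oplus\Q_p[U/U']^{d-1}$ as a representation of $U/U'$.
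\end{itemize}
\end{proposition}

We now fix the notation for the rest of the paper. Put $k=\F_q$, and let $\Omega$ be an algebraic closure of $k(c)$, so that $G=\Aut(\Omega|k(c))$. We embed the algebraic closure of $k(c)$ in $k((c))$ into $\Omega$. Then $L_q\subset k((c))$.

Equation (\ref{am}) defines a family of curves of bidegree $(q,q)$ in $\mathbb P^1\times\mathbb P^1$ over the affine $c$-line. The fibres with $c\neq 0$ are non-singular of genus $(q-1)^2$, and they are ordinary by (\ref{ds}). The fibre $c=0$ is the union of the $2q$ lines $x=a$ and $y=a$, with $a\in k$.

Let $F=\Omega(x,y)$ be the function field of $\cM$ over $\Omega$, let $M$ be its maximal unramified pro-$p$ extension, and let $u=x^q-x$. Put
$$\Delta=\Gal(M|F),\qquad \Pi=\Gal(M|\Omega(u)).$$
Then $\Pi/\Delta=k\times k$ is the group of translations of $x$ and $y$. A \emph{cusp} is a place of $M$ over one of the $2q$ points $(\infty,a)$ and $(a,\infty)$ of $\cM$, with $a\in k$. Its stabilizer in $\Pi$ maps isomorphically onto $k\times 0$ or $0\times k$, respectively. These stabilizers form two conjugacy classes, and they generate $\Pi$ because $\Omega(u)$ has no unramified extension. Hence $|\Pi/\Phi(\Pi)|\leq q^2$, so that $\Delta=\Phi(\Pi)$.

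Let $W$ be the finite group of $k$-automorphisms of $k(x,y)$ generated by $(x,y)\mapsto(y,x)$ and the maps $(x,y)\mapsto(\lambda x+a,\mu y+b)$, with $\lambda,\mu\in k^*$ and $a,b\in k$. Such a map multiplies $c$ by $\lambda\mu$. Let $\cG$ be the profinite group of all field automorphisms of $M$ that restrict to an element of $W$. It preserves $\Omega$, it normalizes $\Delta$ and $\Pi$, and it maps onto $\Aut(\Omega|k(c^{q-1}))$. For $\sigma\in G$, the outer automorphism $\rho(\sigma)$ is given by conjugation by any extension of $\sigma$ to $M$ fixing $x$ and $y$.

\begin{lemma}\label{central}
Let $C$ be the centralizer of $\Delta$ in $\cG$. Then $C$ centralizes $\Pi$, fixes every cusp, and fixes $x$ and $y$. The image of $C$ in $\Aut(\Omega)$ is $\ker\rho$.
\end{lemma}

\begin{proof}
We first show that distinct cusps $P,P'$ have distinct stabilizers in $\Pi$. Suppose that both have stabilizer $I$. By symmetry, we may assume that both are poles of $x$. Choose an open subgroup $U$ of $\Delta$, normal in $\Pi$, such that $P$ and $P'$ differ on $M^U$. Their restrictions $Q,Q'$ to $M^{UI}$ are totally ramified in $M^U$, hence distinct. They are unramified over $\Omega(u)$, so $u$ has a simple pole at $Q$.

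On the curve with function field $M^{UI}$, the map $\xi\mapsto\xi^p-\xi$ is surjective on $H^1(\cO)$, since $\Omega$ is algebraically closed. Apply this to the class of the adele equal to $u$ at $Q$ and to $0$ elsewhere. We obtain an extension $w^p-w=h$ of $M^{UI}$ which is unramified outside $Q$ and is given by $w^p-w=u$ locally at $Q$. The latter equation has the solution $x+x^p+\cdots+x^{q/p}$ in $F$. Hence $M^U(w)|M^U$ is unramified, and $w\in M$. Now the stabilizer of $P$ moves $w$, while that of $P'$ does not. This is a contradiction.

It follows that an element of $\cG$ centralizing $\Pi$ fixes every cusp. The group $C$ is normal in $\cG$, and $C\cap\Delta=1$ because $\Delta$ is free and non-abelian. As $\Pi/\Delta$ is abelian, $[C\cap\Pi,\Pi]\subset C\cap\Delta=1$. So $C\cap\Pi$ fixes cusps of both kinds, and is trivial. Therefore $[C,\Pi]=1$, and $C$ fixes every cusp. An element of $W$ fixing the $2q$ points at infinity is trivial, so $C$ fixes $x$ and $y$. The last claim now follows from the definition of $\rho$.
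\end{proof}

\section{Proof of Theorem \ref{galois}}\label{secgalois}
Let $\Lambda$ be the Galois extension of $k(c)$ corresponding to $\ker\rho$. One inclusion comes from specialization.

\begin{proposition}\label{upper}
For every odd $q$, we have $\Lambda\subset L_q$.
\end{proposition}

\begin{proof}
Take the section $(0,\infty)$ of the family (\ref{am}) as base point, and fix a cusp over it. Each $\sigma\in G$ has a unique extension to $M$ fixing $x$, $y$ and this cusp. This gives an action of $G$ on $\Pi$ which is trivial on $\Pi/\Phi(\Pi)$. By Proposition \ref{groups}(i), $\rho(G)$ is a pro-$p$ group.

The pro-$p$ fundamental group of every geometric fibre of (\ref{am}) is free of rank $(q-1)^2$. For $c\neq 0$ this is Proposition \ref{free}. For $c=0$ it holds because the components are lines and the dual graph is the complete bipartite graph $K_{q,q}$. Hence, at every finite place of $k(c)$, the surjection of Proposition \ref{spec} is an isomorphism on pro-$p$ quotients. It commutes with the decomposition group, which acts on the target through the Galois group of the residue field. So the inertia groups act trivially on $\Delta$.

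An \'etale cover of the fibre $c=0$ consists of copies of lines defined over $k$, glued at $k$-rational points. It is therefore defined over $k$, together with all its points above the base point. Thus the decomposition group at $c=0$ acts trivially on $\Delta$.
\end{proof}

For the rest of this section, $q\geq 5$.

\subsection{Some power series in $\Lambda$}
Let $n\geq 0$ and $\ell=(\ell_1,\ldots,\ell_n)\in\Z_{\geq 0}^n$. Put $\ell_0=\ell_{n+1}=-1$ and $c^{[\ell]}=c^{q^{\ell_1}+\cdots+q^{\ell_n}}$. Let $\Gamma_\ell$ be the graph on $\{0,\ldots,n+1\}$ in which $i<j$ are adjacent if
\begin{equation}\label{edge}
\ell_h>\max(\ell_i,\ell_j)\quad\text{for all $h$ with $i<h<j$}.
\end{equation}
Consecutive vertices are always adjacent, and so are $0$ and $n+1$.

Let $\bw=(w_0,\ldots,w_{n+1})$, with $w_0,\ldots,w_n\in k$ and $w_{n+1}\in k\cup\{\infty\}$. Define
$$\zeta(\bw)=\sum_\ell c^{[\ell]}\in k[[c]],$$
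where the sum is over those $\ell$ for which $w_i\neq w_j$ on every edge $ij$ of $\Gamma_\ell$. A word is \emph{reduced} if consecutive letters are distinct. Thus $\zeta(\bw)=0$ unless $\bw$ is reduced and $w_0\neq w_{n+1}$.

Let $i_1<\cdots<i_m$ be the indices with $\ell_i=0$, and put $i_0=0$ and $i_{m+1}=n+1$. Except for the edge joining $0$ and $n+1$, each edge of $\Gamma_\ell$ lies in one of the intervals $[i_j,i_{j+1}]$. Raising to the $q$-th power increases every $\ell_i$ by one. Hence, for $w_0\neq w_{n+1}$,
\begin{equation}\label{rec}
\zeta(\bw)=\sum_{m\geq 0}\ \sum_{0<i_1<\cdots<i_m\leq n}c^m\prod_{j=0}^m\zeta(w_{i_j},w_{i_j+1},\ldots,w_{i_{j+1}})^q .
\end{equation}
The term $m=0$ is $\zeta(\bw)^q$. So (\ref{rec}) determines these series, given that $\zeta(\bw)=1$ for $n=0$ and $\zeta(\bw)\in ck[[c]]$ for $n>0$.

We shall find these series in the expansions of functions in $M$. For a commutative $k$-algebra $A$, let $\B(A)$ be the ring of power series over $A$ in non-commuting variables $X_a$, $a\in k$, subject to $X_a^2=0$. Its monomials correspond to the reduced words. Write $Z^{(q)}$ for the series obtained by raising all coefficients of $Z$ to the $q$-th power. Put $f_a=c/(y-a)$, and
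$$\kappa(w_0,\ldots,w_{n+1})=\frac{w_0-w_{n+1}}{(w_0-w_1)(w_1-w_2)\cdots(w_n-w_{n+1})},$$
where the two factors containing $w_{n+1}$ are omitted if $w_{n+1}=\infty$.

Let $A$ be a field containing $k(c)$. Let $T_a\in\B(A)$, $a\in k$, have zero constant term and satisfy $T_a^2=0$. Summing over all reduced words $(v_1,\ldots,v_m)$ in $k$, with $m\geq 0$, put
$$\Psi(y,y')=\sum c^m\kappa(y,v_1,\ldots,v_m,y')\,T_{v_1}\cdots T_{v_m},\qquad \Psi(y)=\Psi(y,\infty).$$
As functions of $y$, these series have at most simple poles at the points of $k$, and no other poles. Moreover, $\Psi(\infty)=1$.

\begin{lemma}\label{psi}
For $a\in k$, the series $(1-f_aT_a)\Psi(y)$ is regular at $y=a$. Let $Q_a$ be its value there, and put $T_\infty=Q_\infty=1$. Then, for $a\in k$ and $b\in k\cup\{\infty\}$ with $a\neq b$,
\begin{equation}\label{qq}
T_aQ_aQ_b^{-1}T_b=\sum c^m\kappa(a,v_1,\ldots,v_m,b)\,T_aT_{v_1}\cdots T_{v_m}T_b,
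\end{equation}
where the sum is over the words for which $(a,v_1,\ldots,v_m,b)$ is reduced.
\end{lemma}

\begin{proof}
Let $\Psi_a(y)$ be the sum of the terms of $\Psi(y,y')$ whose word does not begin with $a$. The remaining terms add up to $f_a\frac{y-y'}{a-y'}T_a\Psi_a(a)$. Therefore
\begin{equation}\label{reg}
(1-f_aT_a)\Psi(y,y')=\Psi_a(y)+f_aT_a\Big(\frac{y-y'}{a-y'}\Psi_a(a)-\Psi_a(y)\Big),
\end{equation}
which is regular at $y=a$. The same holds for $y'=\infty$, with the fraction replaced by $1$.

Consequently $\Psi(y)^{-1}\Psi(y,y')$ has no poles in $y$, and is independent of $y$. Setting $y=y'$ gives $\Psi(y,y')=\Psi(y)\Psi(y')^{-1}$. Since $T_a(1-f_aT_a)=T_a$ and $(1-f_bT_b)^{-1}T_b=T_b$, the left side of (\ref{qq}) is the value of $T_a\Psi(y,y')T_b$ at $(y,y')=(a,b)$. In this product the terms with $v_1=a$ or $v_m=b$ vanish, and (\ref{qq}) follows.
\end{proof}

\begin{lemma}\label{zz}
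There are unique $Z_a\in\B(k[[c]])$, $a\in k$, with constant term $1$ and congruent to $1$ modulo $c$, such that
\begin{equation}\label{fix}
Z_a=Z_a^{(q)}Q_a,\qquad\text{where }\ T_a=(Z_a^{(q)})^{-1}X_aZ_a^{(q)}.
\end{equation}
Their coefficients are separable algebraic over $k(c)$. Put $Z_\infty=1$. If $\bw$ is reduced and $w_0\neq w_{n+1}$, then the coefficient of $X_{w_1}\cdots X_{w_n}$ in $Z_{w_0}Z_{w_{n+1}}^{-1}$ is $\kappa(\bw)\zeta(\bw)$.
\end{lemma}

\begin{proof}
By (\ref{reg}), $Q_a-1$ is a series in the $T_v$ with no constant term and with coefficients in $ck[c]$. For a coefficient $\eta$ of $Z_a$ of positive degree, (\ref{fix}) therefore reads $\eta-\eta^q=c\xi$, where $\xi$ is a polynomial in $c$ and in coefficients of lower degree. Such an equation has a unique solution in $ck[[c]]$. This proves the first two claims.

Put $Z_{ab}=Z_aZ_b^{-1}$ and $X_\infty=1$. From (\ref{fix}) and (\ref{qq}),
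\begin{align*}
X_aZ_{ab}X_b&=Z_a^{(q)}\,T_aQ_aQ_b^{-1}T_b\,(Z_b^{(q)})^{-1}\\
&=\sum c^m\kappa(a,v_1,\ldots,v_m,b)\,X_aZ_{av_1}^{(q)}X_{v_1}Z_{v_1v_2}^{(q)}\cdots X_{v_m}Z_{v_mb}^{(q)}X_b.
\end{align*}
Take $a=w_0$ and $b=w_{n+1}$, and compare the coefficients of $X_{w_0}\cdots X_{w_{n+1}}$. The values of $\kappa$ that occur lie in $k^*$, and
$$\kappa(w_{i_0},w_{i_1},\ldots,w_{i_{m+1}})\prod_{j=0}^m\kappa(w_{i_j},w_{i_j+1},\ldots,w_{i_{j+1}})=\kappa(\bw).$$
Hence the coefficients in the statement, divided by $\kappa(\bw)$, satisfy (\ref{rec}) and its initial conditions. They therefore equal $\zeta(\bw)$.
\end{proof}

\begin{proposition}\label{periods}
For all $w_0,\ldots,w_n\in k$, the series $\zeta(w_0,\ldots,w_n,\infty)$ lies in $\Lambda$.
\end{proposition}

\begin{proof}
Define $\Psi$ by means of the $T_a$ in (\ref{fix}), and consider the equation
\begin{equation}\label{yy}
Y=Y^{(q)}\Psi(y)
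\end{equation}
for a series $Y$ with constant term $1$. Degree by degree, this is a system of Artin-Schreier equations. Two solutions over the same field differ by a left factor in $\B(k)$. So the coefficients of a solution generate a pro-$p$ extension of $\Omega(y)$, unramified outside the points $a\in k$, and they have no poles away from these points.

Next we solve (\ref{yy}) near $y=a$. Consider the map
$$R\mapsto(1-f_aX_a)R^{(q)}\Psi(y)$$
on the set of $R\in\B(\Omega[[y-a]])$ with value $Z_a$ at $y=a$. It sends the constant $Z_a$ to $Z_a^{(q)}(1-f_aT_a)\Psi(y)$, which is in this set by (\ref{fix}). It turns a difference of order $r\geq 1$ in $y-a$ into a difference of order at least $qr-2>r$. Hence it preserves the set and has a fixed point $R_a$.

By (\ref{am}), the difference $f_a-(x-x^q)=f_a+c/(y^q-y)$ lies in $(y-a)k[c][[y-a]]$. So there is $x_a\in x+k[c][[y-a]]$ with $x_a-x_a^q=f_a$. Then
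$$(1+x_a^qX_a)R_a^{(q)}\Psi=(1+x_a^qX_a)(1+f_aX_a)R_a=(1+x_aX_a)R_a.$$
Thus $(1+x_aX_a)R_a$ solves (\ref{yy}) in the completion $\Omega((1/x))$ of $F$ at its only place over $y=a$. It follows that (\ref{yy}) has a solution $Y\in\B(M)$, and that at any cusp over $y=a$,
\begin{equation}\label{local}
Y=\theta\,(1+x_aX_a)R_a\qquad\text{for some }\theta\in\B(k).
\end{equation}
Since $\Psi(\infty)=1$, we may also assume that $Y$ takes the value $1$ at some cusp over $y=\infty$.

Let $\sigma\in\ker\rho$. By Lemma \ref{central}, it extends to an automorphism of $M$, again called $\sigma$, which commutes with $\Pi$ and fixes $x$, $y$ and all cusps. An element of $\Gal(M|\Omega(y))\subset\Pi$ multiplies $Y$ and $\sigma(Y)$ on the left by the same element of $\B(k)$. Therefore $Y^{-1}\sigma(Y)\in\B(\Omega(y))$. This series is regular outside $k$, and it equals $1$ at $y=\infty$.

At a cusp over $y=a$, the automorphism $\sigma$ acts on expansions through their coefficients in $\Omega$, and it fixes $x_a$. By (\ref{local}), $Y^{-1}\sigma(Y)=R_a^{-1}\sigma(R_a)$, which is regular at $y=a$. Hence $Y^{-1}\sigma(Y)=1$. So $\sigma(R_a)=R_a$, and in particular $\sigma(Z_a)=Z_a$. The claim follows from Lemma \ref{zz}.
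\end{proof}

\subsection{Non-crossing partitions}
A partition $\pi$ of $\{0,\ldots,n\}$ is \emph{non-crossing} if there are no $i<h<j<h'$ with $i,j$ in one block and $h,h'$ in another. Let $\delta_\pi:k^{n+1}\to k$ be the characteristic function of the set of words that are constant on each block of $\pi$. In characteristic zero, the next lemma follows from Tutte's work on the matrix of chromatic joins \cite{tu}. We need it modulo $p$.

\begin{lemma}\label{indep}
The functions $\delta_\pi$, with $\pi$ non-crossing, are linearly independent over $k$.
\end{lemma}

\begin{proof}
In a block with at least two elements, call the least element an \emph{opener} and the greatest a \emph{closer}. A non-crossing partition is determined by its singletons, openers and closers. Indeed, reading from left to right, any element that does not start a block belongs to the last block opened and not yet closed.

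Given $\pi$, put $e_i=q-1$ if $i$ is a singleton, $e_i=1$ if $i$ is an opener, $e_i=q-2$ if $i$ is a closer, and $e_i=0$ otherwise. For a set $B$, write $e(B)=\sum_{i\in B}e_i$. For a non-crossing $\pi'$, put
$$\langle\pi,\pi'\rangle=\sum_{w\in k^{n+1}}\delta_{\pi'}(w)\prod_iw_i^{e_i}=\prod_{B\in\pi'}\ \sum_{a\in k}a^{e(B)},$$
where $0^0=1$. This is non-zero exactly when every $e(B)$ is a positive multiple of $q-1$. In particular $\langle\pi,\pi\rangle\neq 0$, and $\langle\pi,\pi'\rangle\neq 0$ forces $\pi'$ to have at most as many blocks as $\pi$.

Suppose that $\langle\pi,\pi'\rangle\neq 0$ and that the numbers of blocks agree. Then $e(B)=q-1$ for every block $B$ of $\pi'$. As $q-2>1$, a block of $\pi'$ containing a closer of $\pi$ contains no other closer, and contains exactly one opener. This accounts for all openers. Each other block contains exactly one singleton of $\pi$.

Put $s(\pi')=\sum_{B\in\pi'}(\max B-\min B)$. It follows that $s(\pi')$ is at least the sum of the closers of $\pi$ minus the sum of its openers, that is, $s(\pi')\geq s(\pi)$. If equality holds, then $\pi'$ has the same singletons, openers and closers as $\pi$, so $\pi'=\pi$. Thus the matrix $(\langle\pi,\pi'\rangle)$ is triangular for a suitable order, with non-zero diagonal.
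\end{proof}

\begin{proposition}\label{ring}
There is a $k$-subalgebra $\cR$ of $\Lambda\cap k[[c]]$ which contains $z=\sum_{i\geq 0}c^{q^i}$ and is stable under the operator
$$\Theta(g)=\sum_{i,j\geq 0}c^{q^i+q^j}\,g^{q^{\max(i,j)+1}}.$$
\end{proposition}

\begin{proof}
Let $\Gamma_\ell'$ be $\Gamma_\ell$ with the vertex $n+1$ removed. The colour $\infty$ imposes no condition, so $c^{[\ell]}$ contributes to $\zeta(w_0,\ldots,w_n,\infty)$ with the factor $\prod(1-[w_i=w_j])$, taken over the edges $ij$ of $\Gamma'_\ell$. Expand this product as in Whitney's formula \cite{wh}. For a set $E$ of edges, let $\pi(E)$ be the partition of $\{0,\ldots,n\}$ into connected components. Then
$$\zeta(w_0,\ldots,w_n,\infty)=\sum_\pi\delta_\pi(w)\,\zeta_\pi,\qquad
\zeta_\pi=\sum_\ell c^{[\ell]}\sum_{E\subset\Gamma'_\ell,\ \pi(E)=\pi}(-1)^{|E|}.$$
Two edges $ij$ and $hh'$ with $i<h<j<h'$ would give $\ell_h>\ell_j>\ell_h$. So the edges can be drawn as arcs in a half-plane without crossings, and each $\pi(E)$ is non-crossing. By Lemma \ref{indep} and Proposition \ref{periods}, every $\zeta_\pi$ lies in $\Lambda$.

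Now let $\pi$ be a non-crossing partition of $\{1,\ldots,n\}$ into singletons and pairs, and add $\{0\}$ as a further block. Then $\pi(E)=\pi$ only when $E$ is the set of pairs. So, up to sign, $\zeta_\pi$ is the sum $H_\pi$ of the $c^{[\ell]}$ over all $\ell$ such that (\ref{edge}) holds for each pair $\{i,j\}$ of $\pi$.

Let $\cR$ be the $k$-span of these $H_\pi$, for all $n\geq 0$. The cases $n=0$ and $n=1$ give $1$ and $z$. Placing $\pi'$ to the right of $\pi$ gives $H_\pi H_{\pi'}$. Enclosing $\pi$ in one new pair gives $\Theta(H_\pi)$. Since $\Theta$ is $k$-linear, the claim follows.
\end{proof}

\subsection{The inclusion $L_q\subset\Lambda$}
For $g\in k((c))$, put $Dg=g-g^q$. The kernel of $D$ is $k$, and on $ck[[c]]$ it has the inverse $\Sigma(f)=\sum_{i\geq 0}f^{q^i}$. Note that $c=Dz\in\cR$.

Let $\cA=\cR[1/c]\subset\Lambda$, and write $f\equiv f'$ if $f-f'\in D(\cA)$. The identity $D(gh)=g\,Dh+h^qDg$ gives a rule of summation by parts:
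\begin{equation}\label{parts}
g\,Dh\equiv-h^qDg\qquad(g,h\in\cA).
\end{equation}

\begin{lemma}\label{ideal}
There is $N\geq 1$ such that $c^Ng\equiv 0$ for all $g\in\cR$.
\end{lemma}

\begin{proof}
Let $\cI$ be the set of $f\in\cA$ such that $fg^q\equiv 0$ for all $g\in\cR$. It is a module over the ring $\cR^q$ of $q$-th powers.

For $g\in\cR$, put $\hat g=\Sigma(cg^q)$. The series $D\Theta(g)$ consists of the terms of $\Theta(g)$ with $\min(i,j)=0$. Hence
\begin{equation}\label{dtheta}
D\Theta(g)=c^2g^q+2c\,\hat g^q.
\end{equation}
As $p$ is odd, this shows that $\hat g^q\in\cA$. Then $\hat g=\hat g^q+cg^q\in\cA$, so $c\in\cI$. By (\ref{dtheta}), (\ref{parts}) and $z=c+z^q$,
$$c^2g^q\equiv-2\hat g^qDz\equiv 2z\,D\hat g=2c^2g^q+2c(zg)^q\equiv 2c^2g^q.$$
So $c^2\in\cI$ as well.

Now let $f\in\cI$. Taking $g=1$ gives $f=D\beta$ with $\beta\in\cA$. Next, $c\beta=\beta\,Dz\equiv-z^qf\equiv 0$, so $c\beta=D\beta_1$ with $\beta_1\in\cA$. For $g\in\cR$ we have $\Theta(g)\in\cR$, and therefore
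$$0\equiv-\Theta(g)^qD\beta\equiv\beta\,D\Theta(g)=c^2\beta g^q+2\hat g^qD\beta_1\equiv(c^2\beta-2c\beta_1)\,g^q.$$
Substituting $\beta_1=\beta_1^q+c\beta$, and then $\beta=\beta^q+f$, we obtain
$$c^2f+c^2\beta^q+2c\beta_1^q\in\cI.$$

Starting from $c$ and $c^2$, it follows by induction that, for every $m\geq 1$, the module $\cI$ contains an element of $c^m+\sum_{1\leq j<m}c^j\cA^q$. Hence $c^q$ is a linear combination of elements of $\cI$ with coefficients in $\cA^q=\cR^q[1/c^q]$. Clearing denominators gives $c^{qN}\in\cI$ for some $N\geq 1$. Then $c^Ng\equiv(c^Ng)^q\equiv 0$ for all $g\in\cR$.
\end{proof}

\begin{proposition}\label{lower}
We have $L_q\subset\Lambda$.
\end{proposition}

\begin{proof}
Let $\cO$ be the smallest subring of $k[[c]]$ that contains $k[c]$ and is stable under $g\mapsto\Sigma(cg)$.

We first show that $\cO\subset\cA$. Let $g\in\cA$ be integral over $k[c]$. Then $k[c,g]$ is a finite $k[c]$-module, so $c^dk[c,g]\subset\cR$ for some $d$. If $q^e\geq N+d$, then $(cg)^{q^e}\in c^N\cR$. Lemma \ref{ideal} gives $cg\equiv(cg)^{q^e}\equiv 0$. Thus $\Sigma(cg)$ lies in $\cA$, and it is again integral over $k[c]$. Hence $\cO\subset\cA$.

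The ring $\cO$ is built from $k[c]$ by adjoining roots of polynomials $t^q-t+cg$, one at a time. Such a polynomial defines a finite \'etale algebra. Over a normal domain this algebra is a product of normal domains, and adjoining one root yields one of its factors. So $\cO$ is integrally closed in its field of fractions $\Lambda_0\subset\Lambda$.

Suppose that a finite Galois extension $B\subset L_q$ of $k(c)$ is not contained in $\Lambda_0$. Put $B_0=B\cap\Lambda_0$, and let $\cO_0\subset\cO$ be the integral closure of $k[c]$ in $B_0$. The field $B$ contains a Galois extension of $B_0$ of degree $p$. Being unramified over $\cO_0$, it is generated by some $w$ with $w^p-w=f\in\cO_0$. All primes above $c$ split in this extension, and $\cO_0/c\cO_0$ is a product of copies of $k$. After changing $w$ by an element of $\cO_0$, we may therefore assume that $f\in c\cO_0$. Then
$$Dw=-(f+f^p+\cdots+f^{q/p})\in c\cO.$$
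So $w\in k+\Sigma(c\cO)\subset\cO$, which contradicts $w\notin B_0$.
\end{proof}

Propositions \ref{upper} and \ref{lower} give $\Lambda=L_q$. It remains to identify $\Gal(L_q|k(c))$. The pro-$p$ fundamental group of the affine line over $k$ is free, because $H^2(\mathbb A^1_k,\Z/p)=0$ by the Artin-Schreier sequence. A Frobenius element at $c=0$ acts non-trivially on the constant field extension of degree $p$, so it belongs to a basis. The quotient by its normal closure is $\Gal(L_q|k(c))$, which is therefore free. Its Frattini quotient is dual to $ck[c]/\{f^p-f: f\in ck[c]\}$, which has countably infinite dimension. This proves Theorem \ref{galois}.

\section{Proof of Theorem \ref{moduli}}\label{secmoduli}
In this section $q=p$. Call a subgroup $N$ of $\Delta$ \emph{admissible} if it is open and normal in $\Pi$, and let $\cX_N$ be the curve over $\Omega$ with function field $M^N$. It is an unramified cover of $\cM$, and it is ordinary by (\ref{ds}). It has genus $[\Delta:N]\,p(p-2)+1$ and carries the group $\Pi/N$ of order $p^2[\Delta:N]$. So $\cX_N$ is Nakajima extremal. Let $\xi_N$ be the corresponding point of the scheme $M_\gg$.

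\begin{lemma}\label{closure}
The locus $\cN_\gg$ is the union of the closures of the finitely many points $\xi_N$ lying in $M_\gg$.
\end{lemma}

\begin{proof}
The group $\Delta$ has only finitely many open subgroups of a given index. Let $\cX$ be extremal over $\K$, and use the notation of Proposition \ref{gkprop}. The curves $\cX/M_1$ and $\cX/M_2$ are rational Galois covers of $\cX/S$ of degree $p$. Each is branched at one of the two branch points of $\cX\to\cX/S$, and these points differ. So their function fields are $\K(x)$ and $\K(y)$, where $x^p-x$ and $y^p-y$ are generators of $\K(\cX/S)$ with different poles. After adding constants to $x$ and $y$, the product of these generators is a constant $c_0\in\K^*$. Hence $\cX$ is an unramified Galois $p$-cover of the fibre $c=c_0$ of (\ref{am}), to which all translations lift.

Unramified covers of a projective curve do not change under an extension of algebraically closed fields. If $c_0$ is transcendental over $\F_p$, then $\cX$ is therefore a constant field extension of some $\cX_N$. Otherwise $\cX$ is defined over $\overline\F_p$. By Proposition \ref{spec}, it lifts together with $S$ to an \'etale cover of the family (\ref{am}) over $\overline\F_p[[c-c_0]]$. The geometric generic fibre of the lift is a constant field extension of some $\cX_N$. So the point of $M_\gg$ given by $\cX$ is a specialization of $\xi_N$.
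\end{proof}

Let $\cG_N$ be the normalizer of $N$ in $\cG$. It is open and contains the group $C$ of Lemma \ref{central}. Its image in $\Aut(\Omega)$ is therefore $\Aut(\Omega|B_N)$, for a finite extension $B_N$ of $\F_p(c^{p-1})$ contained in $\Lambda$.

\begin{lemma}\label{residue}
The residue field of $\xi_N$ is isomorphic to $B_N$.
\end{lemma}

\begin{proof}
An automorphism $\sigma$ of $\Omega$ fixes this residue field pointwise if and only if the conjugate of $\cX_N$ by $\sigma$ is isomorphic to $\cX_N$. Equivalently, $\sigma$ extends to an automorphism $\alpha$ of the field $M^N$. This is the case if $\sigma$ comes from $\cG_N$.

Conversely, let $\alpha$ be given. By (\ref{naka}), $S=\Pi/N$ is a Sylow $p$-subgroup of $\Aut(\cX_N)$. After composing $\alpha$ with an element of $\Aut(\cX_N)$, we may assume that it normalizes $S$. Then $\alpha$ permutes $M_1$ and $M_2$. So it preserves $\Omega(u)$ and $F$, and it permutes $\Omega(x)$ and $\Omega(y)$.

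The pole of $x$ is the only place of $\Omega(x)$ ramified over $\Omega(u)$, and the zeros of $x^p-x$ are the only places of $\Omega(x)$ ramified in $F$. The same holds for $y$. Hence $\alpha(x)$ equals $\lambda x+a$ or $\lambda y+a$, with $\lambda\in\F_p^*$ and $a\in\F_p$, and similarly for $\alpha(y)$. Any extension of $\alpha$ to $M$ thus belongs to $\cG_N$.

It follows that the residue field and $B_N$ have the same perfect closure in $\Omega$. Both are function fields of one variable over $\F_p$. So one of them is the image of the other under a power of the Frobenius map, and they are isomorphic.
\end{proof}

We can now prove (i). By Lemmas \ref{closure} and \ref{residue}, the components of $\cN_\gg$ are the closures of the points $\xi_N$. They are curves with function fields $B_N$, and $B_N\subset L_p$ by Proposition \ref{upper}. As $L_p\subset\F_p((c))$, they are geometrically irreducible. A finite Galois extension of $\F_p(c)$ in $L_p$ has constant field $\F_p$. Its group is a $p$-group generated by the conjugates of one inertia group, so the extension is totally ramified at infinity. It has zero $p$-rank by (\ref{ds}), and hence so has every $B_N$.

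For (ii) we must prescribe the normalizer of $N$. The first step of the following proof is a variant of the theorem of Jarden \cite{ja} and Lubotzky \cite{lu} that normal automorphisms of free groups are inner.

\begin{lemma}\label{stab}
Let $\Delta$ be a free pro-$p$ group of finite rank at least $2$. Let $E$ be a closed subgroup of $\Aut(\Delta)$, and let $H$ be an open subgroup of $E$ containing the inner automorphisms. Then $\Delta$ has open normal subgroups of arbitrarily large index whose stabilizer in $E$ is exactly $H$.
\end{lemma}

\begin{proof}
For an open characteristic subgroup $U$ of $\Delta$, put $V_U={\rm Hom}(U,\Q_p)$. The group $E$ acts on $V_U$ and preserves the supremum norm. Let $E_U$ be the open subgroup of $E$ that fixes the isomorphism class of every irreducible $\Q_p$-representation of $\Delta/U$.

\emph{Step 1: $E_U\subset H$ for some $U$.} By compactness, it suffices to show that an element $e$ lying in every $E_U$ is inner. Fix $U$. Let $\lambda\in V_U$ have norm $1$, and put $U_1=\lambda^{-1}(p^r\Z_p)$. The modules $\Q_p[\Delta/U_1]$ and $\Q_p[\Delta/eU_1]$ are isomorphic. Restrict them to $U$, and look at the irreducible constituents whose image has order $p^r$. Their kernels are the conjugates of $U_1$ and of $eU_1$, respectively. So $eU_1$ is conjugate to $U_1$.

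Letting $r$ grow, we see that $\lambda$ is an eigenvector of $\delta^{-1}e$ for some $\delta\in\Delta/U$. A $\Q_p$-vector space is not a finite union of proper subspaces, so some $\delta^{-1}e$ acts on $V_U$ as a scalar. By Proposition \ref{groups}(ii), $\Delta/U$ acts faithfully on $V_U$. Hence $e$ is inner on $\Delta/U$. As $U$ is arbitrary, $e$ is inner.

\emph{Step 2: a cyclic quotient with small stabilizer.} Fix $U$ with $E_U\subset H$. By Proposition \ref{groups}(ii), every irreducible representation $\chi$ of $\Delta/U$ occurs in $V_U$. Choose $\lambda\in V_U$ of norm $1$ whose isotypic components $\lambda_\chi$ are all non-zero and have pairwise different norms. Put $U_1=\lambda^{-1}(p^r\Z_p)$.

If $eU_1=U_1$, then $\|e\lambda-\varepsilon\lambda\|\leq p^{-r}$ for some $\varepsilon\in\Z_p^*$. For $r$ large, independently of $e$, this forces $\|(e\lambda)_\chi\|=\|\lambda_\chi\|$ for all $\chi$. Since $(e\lambda)_{e\chi}=e(\lambda_\chi)$, we obtain $e\chi=\chi$ for all $\chi$. Thus the stabilizer of $U_1$ is contained in $H$.

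\emph{Step 3: enlarging the stabilizer to $H$.} Put $U'=U^{p^r}[U,U]$, and let $\psi$ be the unique irreducible $\Q_p$-representation of $U/U'$ with kernel $U_1/U'$. Its stabilizer in $E$ lies in $H$, so the stabilizer of the orbit $H\psi$ is exactly $H$. Let $V$ be the sum of the isotypic components of $V_{U'}$, under $U/U'$, of the types in $H\psi$. All irreducible representations of $U/U'$ occur in $V_{U'}$, so the stabilizer of $V$ is $H$ too.

Let $N_\infty\subset U'$ be the common kernel of the elements of $V$, and put $N_m=N_\infty U'^{\,p^m}$. These are open subgroups of unbounded index. They are stable under $H$, hence normal in $\Delta$. Their stabilizers form a decreasing sequence, since $N_m=N_{m+1}U'^{\,p^m}$. An element stabilizing every $N_m$ stabilizes $N_\infty$, hence $V$, and so lies in $H$. As $[E:H]$ is finite, the stabilizer of $N_m$ is $H$ for all large $m$.
\end{proof}

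Now let $p\geq 5$, and let $B\subset L_p$ be a finite extension of $\F_p(c^{p-1})$. Let $\mathcal H$ be the open subgroup of $\cG$ fixing $B$ pointwise. It contains $\Pi$. By Theorem \ref{galois} and Lemma \ref{central}, it also contains $C$. Apply Lemma \ref{stab} to $E=\cG/C$ and $H=\mathcal H/C$. This gives open subgroups $N$ of $\Delta$ of arbitrarily large index with $\cG_N=\mathcal H$. They are admissible, and $B_N=B$. Part (ii) of Theorem \ref{moduli} now follows from Lemmas \ref{closure} and \ref{residue}.

\section{Infinite Families of Examples}
We begin with the proof of Theorem \ref{examples}.

For (i), let $T$ be the given $p$-group, which we may assume to be non-trivial. By (\ref{ds}), $T$ fixes one point of $\cY$ and has no other short orbit. This point is unique, hence rational. Choose a second rational point, and a coordinate $c$ on $\cY/T$ with its pole below the first point and its zero below the second. The $T$-orbit of the second point consists of $|T|$ rational points. So $\F_p(\cY)\subset L_p$, and Theorem \ref{moduli}(ii) applies.

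For (ii), the group $\Gal(L_p|\F_p(c))$ is free pro-$p$ of infinite rank. It therefore maps onto every finite $p$-group, and Theorem \ref{moduli}(ii) applies again.

For (iii), choose $q\geq 5$ so large that the extension, its automorphisms and its places above $c=0$ are all defined over $\F_q$. The resulting extension of $\F_q(c)$ lies in $L_q$, and Theorem \ref{galois} applies. This proves Theorem \ref{examples}.

\begin{rem}
The maximal unramified abelian covers of exponent $p^m$ of the Artin-Mumford curve, constructed in \cite[Section 4]{gk}, correspond to the characteristic subgroups $N=\Delta^{p^m}[\Delta,\Delta]$. For them $B_N=\F_p(c^{p-1})$, and the component is rational. By Theorem \ref{examples}(i), for $p\geq 5$ every curve
$$w^p-w=f(c),\qquad f\in c\,\F_p[c],\quad p\nmid\deg f,$$
also occurs as a component. Its genus is $\frac12(p-1)(\deg f-1)$, which is unbounded. For $f=c^{p+1}$ it is isomorphic over $\K$ to the Hermitian curve of degree $p+1$. Since a curve of positive genus is not dominated by the line, no list of equations depending rationally on a parameter can describe all Nakajima extremal curves.
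\end{rem}

\begin{rem}
Theorem \ref{galois} also holds for the curve $w^q-w=u+c/u$ of genus $q-1$, which for $q=p$ is the extremal curve with $|S|=p$. Indeed, $w=x+y$ makes $F$ an unramified extension of its function field, so its pro-$p$ fundamental group lies between $\Delta$ and $\Pi$. By Lemma \ref{central}, all such groups have the same centralizer in $\cG$.
\end{rem}

\begin{rem}\label{p3}
Proposition \ref{upper} and Theorem \ref{moduli}(i) were proved for $q=p=3$ as well. Lemma \ref{indep} fails for $q=3$, where openers and closers receive the same exponent. We do not know whether $\Lambda=L_3$. By Lemma \ref{stab}, the function fields of the components for $p=3$ are in any case exactly the finite extensions of $\F_3(c^2)$ contained in $\Lambda$.
\end{rem}

\end{document}
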